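\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lm}{\lambda}
\newcommand{\inc}{\subseteq}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\mb}{{\mathfrak b}}
\newcommand{\mc}{{\mathfrak c}}
\newcommand{\md}{{\mathfrak d}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\title{\large Computing Gorenstein Colength with Annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ananthnarayan proved that $T/\md^n$ has Gorenstein colength $\lm(T/\md^{n-1})$ when $\md$ is a parameter ideal in a power series ring $T$ in at least two variables over a field of characteristic zero. We give a short proof which uses only annihilators in a Gorenstein Artin ring and the associated graded ring of a regular sequence. It works in every Gorenstein local ring of dimension at least two, in any characteristic.

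His direct Gorenstein links from $\md^n$ to $\md^{n-1}$ and to itself follow in the same generality. We also obtain his bound $g(R)\leq\lm(R/\soc(R))$ in codimension two by an induction on length, without the Hoskin--Deligne formula.\\
Keywords: Gorenstein colength; parameter ideal; Gorenstein linkage.
\end{abstract}

\section{\large Introduction}

We start with the invariant to be computed, which was introduced in \cite{A1}. Throughout, $\lm$ stands for length.

\begin{definition}
The \emph{Gorenstein colength} $g(R)$ of an Artinian local ring $R$ is the least value of $\lm(S)-\lm(R)$ over all surjections $S\to R$ from a Gorenstein Artin local ring $S$.
\end{definition}

Among the problems studied by Ananthnarayan in \cite{A2} are these two.

\begin{question}\label{Q}\hfill\\
a) Can $g(R)$ be determined from $R$ itself?\\
b) Is $g(R)$ always bounded above by $\lm(R/\soc(R))$?
\end{question}

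His main theorem \cite[Theorem 3.1]{A2} settles both for $R=T/\md^n$, where $T=\sk[[X_1,\ldots,X_d]]$, the field $\sk$ has characteristic zero, and $\md$ is generated by a system of parameters. It says that
\[ g(T/\md^n)=\lm(T/\md^{n-1}). \]
The hypothesis $d\geq2$ is implicit there. It is needed, since $T/\md^n$ is Gorenstein when $d=1$.

The proof in \cite{A2} first treats the maximal ideal. For the lower bound, the trace ideal of the canonical module is computed with inverse polynomials, and an inequality from \cite{A1} is applied. For the upper bound, a compressed Gorenstein algebra is built from the theorem of Reid, Roberts and Roitman \cite{RRR}, a form of the strong Lefschetz property for monomial complete intersections. Both bounds are then carried along the flat map $\sk[[f_1,\ldots,f_d]]\to T$, where $\md=(f_1,\ldots,f_d)$. For the trace ideal, this step uses free resolutions.

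We know of no other proof of the whole theorem, but parts of this one have alternatives. Compressed algebras can be obtained by general position arguments \cite{I,FL}, or in characteristic zero from positive definite catalecticant matrices \cite{Re}. The trace ideal for a power of the maximal ideal is, in characteristic zero, also a case of a recent theorem of Miyashita \cite[Theorem B]{Mi}. Either substitution leaves the other steps in place.

In section 3 we prove the theorem directly in $T$, from the two textbook facts recalled in section 2. The lower bound comes from observing that two ideals have the same annihilator. The upper bound comes from one linear functional, whose values are chosen one at a time. No Lefschetz theorem, trace ideal, inverse system, resolution, Hilbert function or change of rings is used. As a result, the proof applies to any Gorenstein local ring $T$ of dimension at least two.

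In section 4 we deduce the direct links found in \cite[Remark 4.5]{A2}. In section 5 we reprove the other principal result of that paper, \cite[Theorem 5.4]{A2}, which answers Question \ref{Q}(b) in codimension two.

\section{\large Annihilators and Initial Forms}

The two remarks below contain all that is quoted in the proof of the main theorem. For both, see \cite[Sections 1.1, 2.1, 3.1 and 3.2]{BH}.

\begin{remark}\label{ann}
An Artinian local ring $S$ is Gorenstein if and only if its socle has length one. In that case every ideal $I$ of $S$ satisfies $0:(0:I)=I$ and $\lm(0:I)=\lm(S/I)$. Hence, if $R=S/I$ and $W=0:_SI$, then
\[ \lm(S)-\lm(R)=\lm(S/W). \tag{$\ast$} \]
\end{remark}

\begin{remark}\label{gr}
Let $T$ be a Gorenstein local ring and let $\md$ be generated by a system of parameters $f_1,\ldots,f_d$. Then the $f_i$ form a regular sequence, $A=T/\md$ is a Gorenstein Artin ring, and
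\[ G:=\bigoplus_{j\geq0}\md^j/\md^{j+1}=A[X_1,\ldots,X_d] \]
is a polynomial ring in the initial forms $X_i$ of the $f_i$. In particular, multiplication by $f_i$ sends $\md^j\setminus\md^{j+1}$ into $\md^{j+1}\setminus\md^{j+2}$. Thus $\md^n:_Tf_i=\md^{n-1}$ for all $n\geq1$.
\end{remark}

\section{\large Powers of a Parameter Ideal}

This section is devoted to the following result. Taking $T$ to be a power series ring over a field of characteristic zero gives \cite[Theorem 3.1]{A2}.

\begin{theorem}\label{main}
Let $T$ be a Gorenstein local ring of dimension $d\geq2$, let $\md$ be generated by a system of parameters $f_1,\ldots,f_d$, and let $n\geq1$. Then $g(T/\md^n)=\lm(T/\md^{n-1})$.
\end{theorem}

\noindent
{\bf Notation:} In this section and the next, $T$, $\md$ and $n$ are as in the theorem, $R=T/\md^n$, and $A$ and $G$ are as in Remark \ref{gr}. We write $G_j=\md^j/\md^{j+1}$.\\

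In view of $(\ast)$, both inequalities are statements about the annihilator $W$. We begin with the lower bound.

\begin{proposition}\label{lower}
If $\pi:S\to R$ is a surjection from a Gorenstein Artin local ring, then $\lm(S)-\lm(R)\geq\lm(T/\md^{n-1})$.
\end{proposition}

\begin{proof}
Put $I=\ker\pi$, $W=0:_SI$ and $\ma=\pi(W)$. Since $S/W$ maps onto $R/\ma$, it suffices by $(\ast)$ to show that $\ma\inc\md^{n-1}R$.

Let $x_1,x_2\in S$ lift the classes of $f_1,f_2$ in $R$. For $i=1,2$,
\[ 0:x_iW=(0:W):x_i=I:x_i=\pi^{-1}(\md^{n-1}R). \]
So $x_1W$ and $x_2W$ have the same annihilator, and are therefore equal. Applying $\pi$ gives $f_1\ma=f_2\ma$.

Suppose that $\ma\not\inc\md^{n-1}R$. Let $j\leq n-2$ be the largest integer with $\ma\inc\md^jR$, and let $V\neq0$ be the image of $\ma$ in $\md^jR/\md^{j+1}R=G_j$. Then $X_1V=X_2V$ in $\md^{j+1}R/\md^{j+2}R=G_{j+1}$. This is impossible, because the largest exponent of $X_1$ that occurs in $X_1V$ is one more than the largest that occurs in $X_2V$.
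\end{proof}

The upper bound needs one piece of linear algebra.

\begin{lemma}\label{functional}
For each $m\geq0$ there is an $A$-linear map $L:G_{2m}\to A$ such that $L(uG_m)\neq0$ for every nonzero $u\in G_m$.
\end{lemma}

\begin{proof}
List the monomials of degree $m$ in lexicographic order as $M_1<\cdots<M_N$. Let $L$ vanish on the monomials of degree $2m$ that are not squares. We choose $L(M_1^2),\ldots,L(M_N^2)$ in turn, so that each matrix $H_r=(L(M_iM_j))_{i,j\leq r}$ has determinant $1$. The invertibility of $H_N$ then gives the lemma.

Set $L(M_1^2)=1$, and let $r>1$. If $i,j\leq r$ are not both $r$, then $M_iM_j<M_r^2$. So every entry of $H_r$ is already defined except the corner $L(M_r^2)$. As $\det H_{r-1}=1$, expansion along the last row gives $\det H_r=L(M_r^2)+b$, where $b$ depends only on the other entries. Set $L(M_r^2)=1-b$.
\end{proof}

\begin{proposition}\label{upper}
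There is an ideal $\mc$ with $\md^{2n-1}\inc\mc\inc\md^n$ such that $T/\mc$ is Gorenstein.
\end{proposition}

\begin{proof}
Take $L$ as in Lemma \ref{functional} with $m=n-1$, and let $K$ be the kernel of the composite $\md^{2m}\to G_{2m}\overset{L}{\to}A$. Choose an ideal $\mc$ of $T$ maximal with respect to the property $\mc\cap\md^{2m}=K$. Then $\md^{2n-1}\inc K\inc\mc$.

Suppose that some $u\in\mc$ lies outside $\md^n$. After multiplying by a power of $f_1$, we may assume that $u\in\md^m\setminus\md^{m+1}$. But $u\md^m\inc\mc\cap\md^{2m}=K$, contrary to the choice of $L$. Hence $\mc\inc\md^n$.

Let $S=T/\mc$. By the maximality of $\mc$, every nonzero ideal of $S$ has nonzero intersection with $\md^{2m}S$. So $\md^{2m}S$ contains every minimal ideal, and hence contains $\soc(S)$. Now $\md^{2m}S\simeq\md^{2m}/K$ embeds in $A$, whose socle has length one. Thus $S$ is Gorenstein.
\end{proof}

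\begin{proof}[Proof of Theorem \ref{main}]
Let $S=T/\mc$, with $\mc$ as in Proposition \ref{upper}. It maps onto $R$ with kernel $\md^nS$. Since $\md^{2n-1}S=0$, the annihilator $W$ of this kernel contains $\md^{n-1}S$. By $(\ast)$,
\[ g(R)\leq\lm(S/W)\leq\lm(T/\md^{n-1}). \tag{$\ast\ast$} \]
Proposition \ref{lower} gives the opposite inequality.
\end{proof}

\begin{corollary}
We have $g(R)\leq\lm(R/\soc(R))$.
\end{corollary}

\begin{proof}
The socle lies in $0:_Rf_1=\md^{n-1}R$.
\end{proof}

\begin{remark}
Several ideas above have antecedents.

\noindent
1. Estimating $\lm(S)-\lm(R)$ through the image of $0:_SI$ in $R$ is due to Ananthnarayan \cite[Lemma 3.7]{A1}. His induction on inverse monomials in \cite[Theorem 3.2]{A2} also exploits two variables with the same annihilator. The identity $x_1W=x_2W$ expresses that idea without coordinates, which is why it applies at once to any parameter ideal.

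\noindent
2. The matrix $H_N$ is the classical middle catalecticant. Over a field, its invertibility characterizes compressed graded Gorenstein algebras of socle degree $2m$; see \cite[Proposition 2.7]{EK}. Lemma \ref{functional} is a form of the familiar observation that the diagonal gives the leading term of such a determinant. The choice of $\mc$ is the usual way of producing an essential extension. Gorenstein ideals are also obtained from kernels of linear maps in \cite[Theorem 5.1]{A1}.
\end{remark}

\section{\large Consequences for Gorenstein Linkage}

\begin{definition}
Ideals $\mb$ and $\mb'$ of finite colength in $T$ are \emph{directly Gorenstein linked} if there is an ideal $\mc\inc\mb\cap\mb'$ such that $T/\mc$ is a Gorenstein Artin ring and $\mc:\mb=\mb'$. By Remark \ref{ann}, one then also has $\mc:\mb'=\mb$.
\end{definition}

For power series rings in characteristic zero, the following links are given by explicit ideals in \cite[Remark 4.5]{A2}.

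\begin{corollary}
The ideal $\md^n$ is directly Gorenstein linked to $\md^{n-1}$ and to itself.
\end{corollary}

\begin{proof}
Write $\mc_n$ for an ideal given by Proposition \ref{upper}. By Theorem \ref{main}, equality holds throughout $(\ast\ast)$. So the inclusion $\md^{n-1}\inc\mc_n:\md^n$ is an equality, which is the first link.

For the second, let $\mc=\mc_{n+1}:f_1$, so that $\mc\inc\md^{n+1}:f_1=\md^n$. Multiplication by $f_1$ embeds $T/\mc$ in $T/\mc_{n+1}$, so $T/\mc$ is a Gorenstein Artin ring. The first link, taken for $n+1$, gives
\[ \mc:\md^n=(\mc_{n+1}:\md^n):f_1=\md^{n+1}:f_1=\md^n. \qedhere \]
\end{proof}

\section{\large The Bound in Codimension Two}

\noindent
{\bf Notation:} From now on $(T,\m)$ is a two-dimensional regular local ring with infinite residue field, and $x\in\m\setminus\m^2$ is fixed. For $u,v\in T$ we put $i(u,v)=\lm(T/(u,v))$.

\begin{remark}\label{int}
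We use two standard properties of these intersection numbers. Assume that $i(u,v)$ is finite.

\noindent
1. \emph{For every $w\in T$, we have $i(u,vw)=i(u,v)+i(u,w)$.} Indeed, multiplication by $v$ is injective on $T/(u)$, so $(u,v)/(u,vw)\simeq T/(u,w)$.

\noindent
2. \emph{For every $h\in T$, there is a unit $c$ with $i(u,v+ch)\leq i(u,v)$.} If one of $u,v,h$ is a unit, we can make the left side zero. Otherwise $B=T/(u)$ is a one-dimensional Cohen--Macaulay ring, and $J=(v,h)B$ is primary to its maximal ideal. As the residue field is infinite, a general linear combination of $v$ and $h$ generates a reduction of $J$ \cite[Section 8.6]{HS}. After scaling, we may take it to be $v+ch$ with $c$ a unit. With $e$ denoting multiplicity in $B$, we get $i(u,v+ch)=e(J)\leq e(vB)=i(u,v)$.
\end{remark}

The next statement contains \cite[Theorem 5.4]{A2}.

\begin{theorem}\label{two}
If $\mb$ is an $\m$-primary ideal and $R=T/\mb$, then
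\[ g(R)\leq\lm(xR)\leq\lm(R/\soc(R)). \]
\end{theorem}

The required Gorenstein ring will be the complete intersection supplied by the following lemma.

\begin{lemma}\label{pair}
Every ideal $\mb$ of finite colength in $T$ contains elements $p,q$ with $i(p,xq)\leq2\lm(T/\mb)$.
\end{lemma}

\begin{proof}
We use induction on $\lm(T/\mb)$. For $\mb=T$, take $p=q=1$. Now let $\mb$ be proper. Since $T/(x)$ is a discrete valuation ring, $\mb+(x)=(h,x)$ for some $h\in\mb$. Put $r=i(h,x)\geq1$. Then $\lm(T/(\mb:x))=\lm(T/\mb)-r$, so there are $p',q'\in\mb:x$ with $i(p',xq')\leq2\lm(T/\mb)-2r$.

By Remark \ref{int}.2, there is a unit $c$ such that $p=xq'+ch$ satisfies $i(p',p)\leq i(p',xq')$. Set $q=xp'$. Then $p,q\in\mb$ and $i(p,x)=r$. By Remark \ref{int}.1,
\[ i(p,xq)=2\,i(p,x)+i(p,p')\leq2r+i(p',xq')\leq2\lm(T/\mb). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
With $p,q$ as in the lemma, $S=T/(p,q)$ is an Artinian complete intersection, hence Gorenstein, and it maps onto $R$. Since $p\in\mb$, we have $i(p,x)\geq\lm(R/xR)$. Therefore
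\[ \lm(S)=i(p,xq)-i(p,x)\leq2\lm(R)-\lm(R/xR)=\lm(R)+\lm(xR). \]
This is the first inequality. The second holds because $x$ kills $\soc(R)$.
\end{proof}

\begin{remark}
Induction through $\mb:x$ is used for Lech-type inequalities by Huneke, Smirnov and Validashti \cite[Lemma 2.6]{HSV}. The estimate behind \cite[Theorem 5.4]{A2} is $e(\mb)+\operatorname{ord}(\mb)\leq2\lm(T/\mb)$, which is sharpened in \cite[Theorem 4.4]{HSV}. Both papers derive it from the Hoskin--Deligne formula. See \cite[Section 6]{MS} for related inequalities going back to Mumford. In Lemma \ref{pair}, the correction term is carried through the induction by the extra factor $x$.
\end{remark}

\end{document}
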